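\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[text={16cm,24cm}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Out}{Out}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Noisy majority of arbitrary radius and percolation games]{On the noisy majority and minority automata of arbitrary radius and their percolation games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $r\geqslant 1$, the cellular automaton on $\Z$ that takes the majority of $2r+1$ consecutive bits is shown to be ergodic when its outputs are flipped independently with a sufficiently small positive probability. This extends Gray's 1987 result for nearest neighbours to all radii. We also study a percolation game on $\Z^2$ in which one player offers $r+1$ of the $2r+1$ possible moves and the other picks one. With traps of density $p$ and targets of density $q$, the game has no draws whenever $p+q$ is small and positive, and the associated minority automaton is ergodic. Convergence is exponential, at a rate at least a constant times $(p+q)^{r+1}$.
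\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the paper}
We study a family of one-dimensional \emph{probabilistic cellular automata} (PCAs) together with a family of \emph{percolation games} on $\Z^2$. Both are indexed by a radius $r\geqslant1$. We sketch them here and give the details in \S\ref{sec:objects}.

The \emph{noisy majority automaton} $G_\alpha$ acts on $\{0,1\}^{\Z}$. Each site $x$ adopts the majority symbol of the window $[x-r,x+r]$, and the result is then flipped with probability $\alpha$. The rule corrects any $r$ errors in a window, so it is the most obvious way to try to protect a bit against noise. Its companion is the \emph{noisy minority automaton} $F_{p,q}$, in which a site is reset to $0$ with probability $p$, is reset to $1$ with probability $q$, and otherwise adopts the minority symbol of its window.

In the game, each site of $\Z^2$ is independently a \emph{trap} with probability $p$, a \emph{target} with probability $q$, and \emph{open} otherwise. A token at $(x,y)$ moves to a site of
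\[
\Out(x,y)=\{(x+i,y+1): -r\leqslant i\leqslant r\}.
\]
The player whose turn it is offers $r+1$ of these sites, and her opponent chooses among them. She wins if the chosen site is a target and loses if it is a trap. Otherwise the roles are exchanged. The game is a \emph{draw} if neither player can force a win.

\begin{theorem}\label{thm:game}
For every $r\geqslant1$ there are $\eps_r,c_r>0$ such that the probability of a draw is $0$ whenever $0<p+q\leqslant\eps_r$. Moreover, the probability that neither player can force a win within $t$ moves is at most $4\exp\{-c_r(p+q)^{r+1}t\}$.
\end{theorem}

\begin{theorem}\label{thm:pca}
For every $r\geqslant1$, the PCA $F_{p,q}$ is ergodic whenever $0<p+q\leqslant\eps_r$, and the PCA $G_\alpha$ is ergodic whenever $0<2\alpha\leqslant\eps_r$. From any initial law, the total variation distance from stationarity at time $t$ on a finite set $\Delta$ is at most $4|\Delta|\exp\{-c_r\eps^{r+1}t\}$, where $\eps=p+q$ or $\eps=2\alpha$ respectively.
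\end{theorem}

Both statements follow from Theorem~\ref{thm:main}, which says that all trajectories driven by the same noise coalesce. To prove it, we follow an interval on which all trajectories agree. Its ends have no drift of their own. They lose ground when they meet domain walls inside the interval, and they gain ground when a new island of agreement appears outside and joins the interval. We compare these two effects over the distance $L=\eps^{-r/2}$ and the time $T=\eps^{-(r+1)}$. On this scale the loss is $o(L)$, while the gain is of order $L$.

Our results are limited to small noise, and $\eps_r$ is not explicit. We do not settle intermediate noise levels, or the majority automaton under biased noise.

\subsection{A short account of the literature}
The positive rates conjecture asserts that a one-dimensional PCA with positive transition probabilities is ergodic. G\'acs \cite{gacs} disproved it by an elaborate construction, which leaves the question of whether it holds for natural rules. Gray proved it for attractive nearest-neighbour spin systems in continuous time \cite{gray82}. In \cite{gray87} he treated nearest-neighbour rules in discrete time, and his work covers $G_\alpha$ for $r=1$ and small $\alpha$. The survey \cite{gacstoom} describes this history, along with the classical heuristic that the ends of an island perform random walks while new islands keep appearing. That heuristic underlies our proof as it does Gray's. We know of no earlier proof for any $r\geqslant2$. Other classes of noisy automata are treated in \cite{mst}, and \cite{gm} reports on the continuous-time problem with two states and one neighbour, which is still open.

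Percolation games were introduced by Holroyd, Marcovici and Martin \cite{hmm}. They related draws to ergodicity and used a weight function to exclude draws in the game with two moves, for all $p+q>0$. Bhasin, Karmakar, Podder and Roy \cite{bkpr}, whose paper is our starting point, did the same for three moves. Casse \cite{casse} and Casse, Marcovici and Poutrel \cite{cmp} developed an alternative method, which we adopt in outline: one shows that the ends of an island of agreement drift outwards. In these games a single target creates a lasting island. For majority it takes $r+1$ errors, and the outward drift is far smaller than the individual effects of one or two errors near an end. Those effects must therefore be shown to cancel.

We borrow several further ideas. The envelope PCA is from \cite{bmm}. The behaviour of long runs under noiseless majority is classical, see \cite{gh}. Our grouping of errors is the rectangles process of bootstrap percolation, compare \cite{al}. The scales $L$ and $T$ are those of coarsening with nucleation \cite{finr}, and the last step is a block argument in the style of \cite{durrett}.

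\subsection{How the paper is organized}
In \S\ref{sec:objects} we define the game, the PCAs and the envelope, and reduce Theorems~\ref{thm:game} and \ref{thm:pca} to Theorem~\ref{thm:main}. In \S\ref{sec:lemmas} we control the domain walls of a single trajectory. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}, in five steps.

\section{The main objects of study}\label{sec:objects}

\subsection{The percolation game}
Mark an open site $0$ if the player who makes the offer there can force a win, $1$ if her opponent can, and $?$ otherwise. Mark traps $0$ and targets $1$. A player wins by offering only sites marked $1$, so an open site is marked $0$ exactly when at least $r+1$ of its options are marked $1$. It is marked $1$ exactly when every offer contains a $0$, that is, when at least $r+1$ of its options are marked $0$. Each position has finitely many continuations, so a player who can force a win can do so in a bounded number of moves.

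\subsection{The PCAs}
In both $F_{p,q}$ and $G_\alpha$, all sites are updated simultaneously and independently. A PCA is \emph{ergodic} if it has a stationary law to which it converges weakly from every initial law.

It is convenient to use the \emph{colours} $\pm1$. Let $M$ be the majority map of radius $r$ on $\{-1,1\}^{\Z}$. Independently at each point $(x,t)$, a \emph{fault} of colour $(-1)^t$ occurs with probability $q$, and a fault of colour $-(-1)^t$ occurs with probability $p$. A \emph{trajectory} is a sequence $(\tau_t)$ satisfying
\begin{equation}\label{eq:dyn}
\tau_{t+1}=M\sigma_t,\qquad
\sigma_t(x)=\begin{cases}\text{the colour of the fault}&\text{if there is a fault at }(x,t),\\ \tau_t(x)&\text{otherwise.}\end{cases}
\end{equation}
The process $\frac12(1+(-1)^t\sigma_t)$ evolves according to $F_{p,q}$. If $p=q=\alpha$, the process $\frac12(1+\sigma_t)$ evolves according to $G_\alpha$. The update \eqref{eq:dyn} is monotone, and shifting time by one step exchanges $p$ and $q$.

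\subsection{The envelope PCA and its link with the game}
The envelope of $F_{p,q}$ has alphabet $\{0,?,1\}$ and the same resets. A site that is not reset becomes $0$ if its window has at least $r+1$ ones, $1$ if it has at least $r+1$ zeros, and $?$ otherwise. This is the recursion of the game, read from one row to the row below. If row $t+1$ is filled with $?$, the origin receives $?$ exactly when neither player can force a win within $t$ moves.

\begin{theorem}\label{thm:main}
There are $\eps_r>0$ and $c_r\in(0,\frac12)$ with the following property. If $0<\eps=p+q\leqslant\eps_r$, then for all $x$ and $t$ the probability that some two trajectories started at time $0$ differ at $(x,t)$ is at most $2\exp\{-c_r\eps^{r+1}t\}$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:game} and \ref{thm:pca}]
By induction and monotonicity, the envelope started from $?$ everywhere shows $?$ exactly where the configurations $\sigma_t$ arising from $\tau_0\equiv1$ and $\tau_0\equiv-1$ differ. This gives Theorem~\ref{thm:game}. Each PCA has a stationary law by compactness. Run a stationary copy and an arbitrary copy with the same faults, and apply Theorem~\ref{thm:main} from time $1$ onwards at each site of $\Delta$. This gives Theorem~\ref{thm:pca}.
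\end{proof}

\section{Some lemmas needed for the proof of Theorem~\ref{thm:main}}\label{sec:lemmas}
From now on $r$ is fixed and $\eps=p+q$ is small. Limits are taken as $\eps\to0$ and are uniform in $p$ and $q$. Positive constants $c,C$ depend only on $r$ unless we say otherwise. Put
\[
\nu=\eps^{r+1},\qquad B=\lceil1/\eps\rceil,\qquad L=\lceil\eps^{-r/2}\rceil,\qquad T=\lceil1/\nu\rceil,
\]
so that $\eps T\sim L^2$, $\nu L^2\sim\eps$ and $B=o(T)$. Let $\mathcal F_t$ be generated by the faults at times before $t$. A \emph{run} is a maximal interval of one colour, and a site is \emph{solid} if its run has at least $r+1$ sites.

\begin{lemma}\label{lem:solid}
\begin{enumerate}[(i)]
\item Suppose that $\tau_t=\chi$ on an interval $J$, that $J$ receives $j\leqslant r$ faults at time $t$, and that $|J|\geqslant r+1+j$. Then $\tau_{t+1}=\chi$ on $J$ with $j$ sites removed from each end.
\item If $x$ is solid in $\sigma$, then $x-1$, $x$ and $x+1$ are solid in $M\sigma$.
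\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the window of each remaining site contains at least $r+1+j$ sites of $J$. For (ii), the case $j=0$ of (i) shows that solid sites stay solid. Suppose that $x$ is solid with colour $\chi$ and $x+1$ is not solid. Then $\sigma=\chi$ on $[x-r,x]$ and at some site of $[x+2,x+r+1]$. Hence $M\sigma=\chi$ on $[x-r,x+1]$. The site $x-1$ is treated symmetrically.
\end{proof}

In particular, a solid site stays solid and keeps its colour until a fault occurs within distance $r$ of it. The next lemma says that $r$ faults cannot create runs, even among runs that are closely packed.

\begin{lemma}\label{lem:count}
Suppose that all sites of $\tau_s$ and $\tau_t$ are solid, that $\tau_s$ has finitely many sign changes, and that at most $r$ faults occur in $\Z\times[s,t)$. Then $\tau_t$ has no more sign changes than $\tau_s$.
\end{lemma}

\begin{proof}
For a run $J$ of $\tau_s$, let $j(J)$ be the number of faults in $J\times[s,t)$. Call $J$ \emph{safe} if $|J|\geqslant r+1+2j(J)$. Infinite runs are safe. By repeated use of Lemma~\ref{lem:solid}(i), the \emph{core} of a safe run, obtained by removing $j(J)$ sites from each end, still has its colour at time $t$.

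Consider two consecutive safe runs with $m\geqslant0$ unsafe runs between them. An unsafe run has at most $r+2j(J)$ sites, so at most $(m+2)r$ sites lie between the two cores. These sites can hold at most $m+1$ complete runs of $\tau_t$, because each has at least $r+1$ sites. Thus $\tau_t$ has at most $m+2$ sign changes between the cores. Their number has the parity of $m+1$, so it is at most $m+1$, which is the number at time $s$.
\end{proof}

We now group the faults. Fix the constants
\[
k=4r+4,\qquad h=(2r+1)k,\qquad R=4kh,\qquad W=20rR.
\]
Let $Q=I\times[t_0,t_1]$ be a box whose width tends to infinity as $\eps\to0$. Glue the ends of $I$ to form a ring, and let $\tau^*$ be the trajectory on the ring with $\tau^*_{t_0}\equiv1$ that is driven by the faults in $Q$. Let $\mathcal E$ be the event that no square of side $R$ on this cylinder contains $k$ faults. Then
\begin{equation}\label{eq:E}
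\Prob(\mathcal E^c)\leqslant C|Q|\eps^{4r+4}.
\end{equation}
Attach to each fault $(y,s)$ the rectangle $[y-4r-2,y+4r+2]\times[s,s+h]$. As long as two rectangles intersect, replace them by the smallest rectangle containing both. We call the final, disjoint rectangles \emph{bursts}.

A rectangle built from $j$ faults has sides at most $2hj$, and the first one built from at least $k$ faults would be built from fewer than $2k$. So on $\mathcal E$ every burst has fewer than $k$ faults and sides at most $R$. A burst is \emph{light} if it has at most $r$ faults, and \emph{heavy} otherwise.

\begin{lemma}\label{lem:walls}
On $\mathcal E$ there are sets $\mathcal W_t$ of edges of the ring, called \emph{walls}, with $\mathcal W_{t_0}=\varnothing$ and the following properties.
\begin{enumerate}[(W1)]
\item Every wall at time $t$ is within distance $R$ of a sign change of $\tau^*_t$, and conversely.
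\item The sets $\mathcal W_t$ and $\mathcal W_{t+1}$ differ only inside bursts that meet both rows. The number of walls inside a light burst does not increase.
\item Every non-solid site of $\tau_t^*$ is within distance $r$ of a fault in the preceding $R$ rows.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow the bursts in time, using Lemma~\ref{lem:solid}. A site changes colour or ceases to be solid only within distance $r$ of a fault. The faults of one burst therefore affect fewer than $h$ sites, all at a distance greater than $3r$ from its sides. By part (ii) of that lemma, these sites are solid again $h$ steps after the last fault of the burst. By induction, the bottom and top rows of each burst consist of solid sites, nothing changes outside the bursts, and (W3) holds.

Extend the bottom row of a burst to $\Z$ by repeating its two end colours, and apply only the faults of that burst. The resulting evolution agrees with $\tau^*$ inside the burst. If the burst is light, Lemma~\ref{lem:count} shows that its top row has no more sign changes than its bottom row. Also, once a row of a light burst is constant, so are all its later rows.

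Let $\mathcal W_t$ be the set of sign changes of $\tau^*_t$, with one exception. In a row of a light burst that is neither constant nor the top row, use the sign changes of the bottom row instead. Then (W1) and (W2) hold.
\end{proof}

Call $(x,t)$ an \emph{alarm} if $[x-W,x+W]\times[t,t+W]$ contains at least $r+1$ faults. This event is independent of $\mathcal F_t$ and has probability at most $C\nu$. A heavy burst causes alarms throughout its bottom row, and it creates at most $R^2$ walls in all.

Alarms have a bounded range of dependence. Chebyshev's inequality, applied on a finite grid, gives the following for fixed $A,a,b>0$ and a box of width at most $AL$ and height at most $AT$. With probability tending to $1$,
\begin{equation}\label{eq:alarms}
\text{every rectangle of size $aL\times bT$ in the box contains at most $CabL$ alarms.}
\end{equation}

\begin{lemma}\label{lem:steer}
Fix a finite set $D\subset\Z$ and a list of $j$ coloured sites of $D$. With probability at least $c(|D|,j)>0$, the faults in $D$ during $B$ given consecutive steps are exactly those listed, in the listed order, and are more than $W$ steps from one another and from both ends of the time interval. If the first entry is replaced by $r+1$ simultaneous faults of one colour, the probability is at least $c(|D|,j)\eps^r$.
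\end{lemma}

\begin{proof}
Each colour has probability at least $\eps/2$ at every second step. There are at least $c(j)B^j$ admissible choices of such times. They give disjoint events, each of probability at least $(\eps/2)^j(1-\eps)^{|D|B}$. The variant costs a further factor $(\eps/2)^r$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Fix $A$, and let $Q$ have width between $L$ and $AL$ and height at most $AT$. Let $N_t$ be the number of sign changes of $\tau^*_t$ plus the number of faults in the preceding $W$ rows of $Q$. Then $\max_tN_t/L\to0$ in probability.
\end{lemma}

\begin{proof}
By a Chernoff bound, the largest number of faults in $W$ consecutive rows is $o(L)$ in probability. Fix $\eta>0$. Call a run $J$ of $\tau_t^*$ \emph{exposed} if $|J|\leqslant2A/\eta$, all sites within distance $W$ of $J$ are solid, and none of them had a fault in the preceding $W$ rows.

Suppose that in the next $B$ steps the only faults within distance $W$ of $J$ are $|J|-r$ faults of the opposite colour, placed on the first $|J|-r$ sites of $J$ from left to right and spaced as in Lemma~\ref{lem:steer}. This has conditional probability at least $c(A,\eta)$. Each of these faults shortens the run by one site. The last leaves $r$ sites between two solid runs, and they vanish in one step. On $\mathcal E$, this last fault forms a light burst that removes two walls.

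By (W2), the number of light bursts that remove walls is at most $C$ times the number of alarms, whose expectation is $O(L)$. Each such burst arises as above for at most $B$ values of $t$, and from at most one run for each. Using \eqref{eq:E} to discard $\mathcal E^c$, we get
\[
\sum_{t\leqslant t_1-B}\E[\text{number of exposed runs of }\tau^*_t]\leqslant C(A,\eta)BL.
\]
If $\tau^*_t$ has at least $\eta L$ sign changes, then at least $\eta L/2$ of its runs have length at most $2A/\eta$. By (W3) and the first sentence of the proof, all but $o(L)$ of these are exposed. Since $B=o(T)$, the number of such times $t$ is $o(T)$ in probability.

So with probability tending to $1$, every $t$ has a time $s\in[t-\eta T,t]$ at which $\tau^*_s$ has fewer than $\eta L$ sign changes. By (W1), (W2) and \eqref{eq:alarms}, $\tau^*_t$ then has at most $CA\eta L$ sign changes. Let $\eta\to0$.
\end{proof}

\section{The method of tracked intervals and the proof of Theorem~\ref{thm:main}}\label{sec:proof}
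A \emph{local trajectory} in a box $Q$ is an array of colours on $Q$ that obeys \eqref{eq:dyn} wherever the relevant window lies in $Q$. Its bottom row and lateral margins are arbitrary. A point of $Q$ is \emph{forced} if all local trajectories have the same colour there. That colour is then the colour of $\tau^*$. If a whole window is forced at time $t$, its centre is forced at time $t+1$. Our aim is to show that the middle of a large box is forced with high probability.

\subsection{The first step: following the ends of a forced interval}\label{subsec:track}
We describe a procedure that maintains a forced interval, as long as it stays at distance more than $W$ from the sides of the box. We describe the right end. The left end is its mirror image, and for both ends outward motion is counted as positive.

The right end at time $t$ consists of a colour $\chi$, an integer $z$, a \emph{zone} $Z=(u,u+w]$ with $0\leqslant w\leqslant r$ and $u\leqslant z\leqslant u+w$, and a set $Y\subset Z$ of $z-u$ sites. We require that all sites of $[z-W,u]\cup Y$ are forced with colour $\chi$, and that all sites between the zones of the two ends are forced. The end is \emph{sharp} if $w=0$.

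Let $\phi$ equal $\chi$ on $(-\infty,u]\cup Y$ and $-\chi$ elsewhere. Let $\phi^0$ equal $\chi$ on $(-\infty,z]$ and $-\chi$ elsewhere. Choose an $\mathcal F_t$-measurable permutation of $Z$ that carries $\phi$ to $\phi^0$. Consider the faults at time $t$ in $[z-3r,z+3r+1]$. Suppose that $a$ of them have colour $-\chi$ and $b$ have colour $\chi$, and put $j=a+b$. Move those in $Z$ by the permutation, apply the faults to $\phi^0$, and then apply $M$. Call the result $\psi$.

If $j\leqslant r$, counting colours in each window shows that $\psi=\chi$ on $(-\infty,z-a]$ and $\psi=-\chi$ on $(z+b,\infty)$. In this case put
\[
\zeta_t=|\{x\in(z-a,z+b]:\psi(x)=\chi\}|-a.
\]
If $j>r$, put $\zeta_t=0$.

\begin{lemma}\label{lem:step}
If $w+j\leqslant r$, every site $x\geqslant z-2r$ with $\psi(x)=\chi$ is forced with colour $\chi$ at time $t+1$. The law of $\zeta_t$ given $\mathcal F_t$ depends only on $\chi$ and the parity of $t$, and changing either one turns it into the law of $-\zeta_t$. Its mean is $O(\eps)$, and its variance $v$ satisfies $c\eps\leqslant v\leqslant C\eps$.
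\end{lemma}

\begin{proof}
Apply the unmoved faults and then $M$ to $\phi$. We claim that the result is $\psi$. If a window contains $Z$ or misses it, it holds the same number of sites of colour $\chi$ in the two computations. If the window of $x$ cuts $Z$, then $x<u-j$ or $x>u+w+j$, because $w+j\leqslant r$. The window then has at least $r+1+j$ sites on one side of $Z$, and these decide its majority in both computations. This proves the claim. On $[z-3r,\infty)$ every local trajectory has colour $\chi$ wherever $\phi$ does, so the first assertion follows by monotonicity.

Given $\mathcal F_t$, the moved faults have the same law as the original ones. Reflecting about $z+\frac12$ and reversing colours fixes $\phi^0$, reverses the sign of $\zeta_t$, and exchanges the probabilities of the two fault colours. This gives the second assertion. Finally, $|\zeta_t|\leqslant j$ and $|\zeta_t|\leqslant r$, while a lone fault of colour $\chi$ at $z+1$, or of colour $-\chi$ at $z$, gives $|\zeta_t|=1$.
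\end{proof}

Whatever the faults are, the sites that are at least $2r$ inside both ends are forced at time $t+1$. We update the right end by one of two rules.
\begin{enumerate}[(a)]
\item If $w+j\leqslant r$ and all of $[z+\zeta_t-W,z-2r]$ has colour $\chi$ at time $t+1$, the new end is at $z+\zeta_t$. Its zone is $(z-a,z+b]$, and $Y$ is the set of sites of this zone where $\psi=\chi$.
\item Otherwise the end \emph{retreats}. It becomes a sharp end at the largest $z^*\leqslant z-2r$ such that $[z^*-W,z^*]$ is monochromatic at time $t+1$ and lies among the forced sites just mentioned.
\end{enumerate}
To start from a given forced interval, we place each end at the outermost site with such a monochromatic block behind it. The interval \emph{collapses} if there is no such site, or if its ends come within $4W$ of each other or cross.

Let $\mu_t=\E[\zeta_t\mid\mathcal F_t]$, and define the \emph{position} of the end to be $z+(\mu_t-1)/2$. Under rule (a) we have $\mu_{t+1}=-\mu_t$, so the position increases by exactly $\zeta_t-\mu_t$. Under rule (b) it increases by less. Hence
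\begin{equation}\label{eq:decomp}
\text{position at time }t=\text{initial position}+S_t-\text{loss up to time }t.
\end{equation}
Here the loss is non-negative and non-decreasing, and $S$ is a martingale whose increments are bounded by $2r$ and have conditional variance $v$. The increments of ends more than $10r$ apart are conditionally independent, since they use disjoint sets of faults.

The \emph{length} of the tracked interval is the distance between the two positions. At a collapse we set the length to $0$ and count the drop as a loss. Let $\Gamma_t$ be the total loss of both ends.

\subsection{The second step: bounding the loss}

\begin{lemma}\label{lem:loss}
Suppose that an interval is tracked from time $s$. Let $N$ be the number of sign changes in it at time $s$, plus the number of faults within distance $W$ of it in the preceding $W$ rows. Let $\mathcal A_t$ be the number of alarms $(x,u)$ with $s\leqslant u<t$ and $x$ in the tracked interval at time $u$. On $\mathcal E$,
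\[
\Gamma_t\leqslant C_1(1+N+\mathcal A_t),
\]
where $C_1$ depends only on $r$. This also holds if one end is inherited from another tracked interval.
\end{lemma}

\begin{proof}
Place a marker $W/2$ sites inside each end, and count the walls between the two markers. By (W1), there are initially at most $CN$ of them, and there is never a wall within distance $W/4$ of a marker. A light burst that contains a marker therefore has no walls, and by (W2) it acquires none. Moving a marker under rule (a) does not change the count. So the count increases only through heavy bursts that meet the interval, by at most $R^2$ for each.

Consider a retreat from $z$ to $z^*$. Any $W+1$ consecutive sites between $z^*$ and $z-2r$ contain a sign change. By (W1), if the marker passes $m$ walls as it moves inwards, the loss is at most $C(1+m)$. These $m$ walls leave the count. The same bound holds for the initial placement and for a collapse, each of which occurs once.

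It remains to count the retreats with $m=0$. Suppose that $w+j\leqslant r$ and that no heavy burst meets the interval at this step. Then $[z-W+r,z-2r]$ still has colour $\chi$ at time $t+1$, since $r+1$ faults in one window would belong to one heavy burst. The retreat is therefore caused by a sign change within distance $r$ of $z-W$, and $z^*$ lies to the left of the rightmost such sign change. By (W1) the marker passes a wall, so $m\geqslant1$.

We conclude that $\Gamma_t$ is at most $C$ times the sum of $1+N$, the number of steps with $w+j>r$ at an end, and the number of heavy bursts that meet the interval. The width $w$ is at most the value of $j$ at the previous step. So a step with $w+j>r$, other than the first step, gives an alarm at that end at the same or the previous time.

A heavy burst that began before time $s$ contributes a fault to $N$. If it began at a time $u\geqslant s$, it was then within distance $rR$ of the interval, because ends advance by at most $r$ per step. It therefore gives an alarm in the interval at time $u$. Each alarm is used a bounded number of times.
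\end{proof}

For an interval of length $L$ tracked for time $T$, this bound is of order $L$, which is too weak. We improve it by showing that only alarms close to the ends matter. We use Freedman's inequality \cite{freedman}: a martingale started at $0$, with increments bounded by $b$ and total conditional variance at most $V$, satisfies
\[
\Prob(\max|S|\geqslant a)\leqslant2\exp\{-a^2/(2V+2ab)\}.
\]

\begin{prop}\label{prop:loss}
Fix $A$ and $\eta>0$, and let $Q$ be as in Lemma~\ref{lem:sparse}. Track an adapted forced interval from a stopping time until its length is below $\eta L$, or it comes within $L$ of a side of $Q$, or it reaches the top of $Q$. The probability that its loss exceeds $\eta L$ tends to $0$, uniformly in the starting rule.
\end{prop}

\begin{proof}
Fix a small $\delta<\eta/10$. By \eqref{eq:E}, \eqref{eq:alarms} and Lemma~\ref{lem:sparse}, we may assume that $\mathcal E$ holds, that $N_t\leqslant\delta^4L$ for all $t$, and that every rectangle of size $3\delta L\times\lceil\delta^3T\rceil$ has at most $C\delta^4L$ alarms. The initial placement then loses at most $C\delta^4L$.

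Divide time into periods of $\lceil\delta^3T\rceil$ steps. At the start of each period, begin to track an auxiliary interval of length $\lfloor\delta L\rfloor$ that shares the right end of the given one. The two right ends evolve identically until the auxiliary interval collapses. By Freedman's inequality, with probability at least $1-4e^{-c/\delta}$ neither martingale of the auxiliary interval moves by more than $\delta L/10$ during the period.

In that case the auxiliary interval stays in a window of width $3\delta L$, so its loss is at most $C\delta^4L$ by Lemma~\ref{lem:loss}. In particular it does not collapse. The left end is treated in the same way. There are at most $2A\delta^{-3}$ periods. So the total loss is at most $CA\delta L$, except with probability $CA\delta^{-3}e^{-c/\delta}+o(1)$. Let $\delta\to0$.
\end{proof}

\subsection{The third step: creating an island}

\begin{prop}\label{prop:island}
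There are $\lambda\in(0,\frac12)$ and an integer $\Lambda$, which may be taken arbitrarily large, such that the following holds for small $\eps$. Given $(x,s)$, there is a stopping time $\theta$ such that, with conditional probability at least $3/4$ given $\mathcal F_s$, we have $\theta\leqslant s+\Lambda T$ and an interval of length $\lambda L$ inside $[x-\Lambda L,x+\Lambda L]$ is forced at time $\theta$. It is forced in every box that contains $[x-2\Lambda L,x+2\Lambda L]\times[s,\theta]$.
\end{prop}

\begin{proof}
Take $x=s=0$ and fix an integer $w_0\geqslant\max(5W,3C_1+1)$. A \emph{seed} is the following pattern, lasting $B$ steps, on $w_0+1$ consecutive sites. First, $r+1$ simultaneous faults of colour $1$ fall on the leftmost sites. Then single faults of colour $1$ fall on the remaining sites from left to right. They are spaced as in Lemma~\ref{lem:steer}, and there are no other faults within distance $W$.

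By Lemma~\ref{lem:solid}(i), a seed leaves a forced interval of length $w_0$, and it has $N=0$ in Lemma~\ref{lem:loss}. By Lemma~\ref{lem:steer}, applied in disjoint windows, the probability that a given $B$ steps produce a seed in $[0,L]$ is at least $c\eps^rL\geqslant c/L$.

We wait for a seed in successive blocks of $B$ steps, track the leftmost one until it collapses, wait for another, and so on. Let $X_t$ be the length of the tracked interval, with $X_t=0$ while we wait. Let $\theta$ be the first time that $X_t\geqslant\lambda L+4r$, and put $\theta_0=\min(\theta,\Lambda T)$. Up to time $\theta_0$, let $\mathsf b$ be the number of steps spent tracking, $\mathsf s$ the number of seeds used, and $\Gamma$ the total loss.

We use the weight $f(X)=X^2+LX$, which satisfies $f\leqslant2L^2$ and $f'\leqslant3L$ on $[0,L]$. Apart from losses, a tracking step increases $f$ by $2v$ on average, and a seed increases it by at least $Lw_0$. Therefore
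\begin{equation}\label{eq:weight}
2L^2\geqslant\E f(X_{\theta_0})\geqslant2v\E\mathsf b+Lw_0\E\mathsf s-3L\E\Gamma.
\end{equation}
Apply Lemma~\ref{lem:loss} in the box $[-4r\Lambda T,4r\Lambda T]\times[0,\Lambda T]$, whose sides cannot be reached. There $\Prob(\mathcal E^c)=O(T^{-2})$ by \eqref{eq:E}, and $\Gamma=O(T)$ always. Alarms at time $t$ are independent of $\mathcal F_t$, so
\[
\E\Gamma\leqslant C_1\E\mathsf s+C\nu\lambda L\E\mathsf b+o(1).
\]
Since $\nu L^2\sim\eps$, we can choose $\lambda$ so small that $3C\lambda\nu L^2\leqslant v$. Then \eqref{eq:weight} gives $v\E\mathsf b+L\E\mathsf s\leqslant3L^2$.

The number of steps spent waiting is $\theta_0-\mathsf b$, so $\E\mathsf s\geqslant(c/L)(\E[\theta_0-\mathsf b]/B-1)$. Together these bounds give $\E\theta_0\leqslant CT$, with $C$ independent of $\Lambda$. Thus $\Prob(\theta>\Lambda T)\leqslant C/\Lambda$.

Concatenate the martingales of the successive right ends, and likewise those of the left ends. By Doob's inequality, the probability that either exceeds $\Lambda L/4$ in absolute value before time $\Lambda T$ is at most $C/\Lambda$. Losses only move ends inwards, so otherwise all the tracked intervals stay in $[-\Lambda L,\Lambda L]$. The procedure consults only faults within distance $W$ of these intervals and of $[0,L]$. Take $\Lambda$ large.
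\end{proof}

Fix such $\lambda$ and $\Lambda$. We take $\Lambda$ large enough that, by Doob's inequality, the martingale of an end stays within $\Lambda L/2$ of its starting value for $\Lambda T$ steps with probability at least $3/4$.

\subsection{The fourth step: making a forced interval grow}
We need the martingale functional central limit theorem \cite[Theorem~7.1.4]{ek} in the following form. Suppose that $\mathbb R^d$-valued martingales $S$ start at $0$ and have uniformly bounded increments with conditional covariance $v$ times the identity. If $vT/L^2$ converges, then $(S_{uT}/L)_{0\leqslant u\leqslant1}$, linearly interpolated, converges in law to a Brownian motion with the limiting variance.

Here $vT/L^2$ stays in a compact subset of $(0,\infty)$, and Wiener measure has full support. Passing to subsequences, we obtain the following.
\begin{enumerate}[(BM)]
\item For every non-empty open set $O$ of continuous paths starting at $0$, the rescaled martingale lies in $O$ with probability at least $c(O)>0$ for small $\eps$, uniformly over all such martingales.
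\end{enumerate}
This applies to ends that remain more than $10r$ apart. After a stopping time at which they may come closer, or are no longer tracked, we continue their martingales with independent increments for the purposes of (BM).

Call $T_1=(\Lambda+2)T$ consecutive steps a \emph{round}.

\begin{prop}\label{prop:block}
There is $\gamma>0$ such that for every $\delta>0$ there is an integer $K$ with the following property. Put $H=KT_1$ and $\ell=\lfloor\gamma KL\rfloor$. For small $\eps$, with probability at least $1-\delta$, every point of $[-\ell,\ell]\times[H,2H]$ is forced in the box $[-6KL,6KL]\times[0,2H]$.
\end{prop}

\begin{proof}
We shall choose integers $K_0\geqslant20\Lambda$, $K_1$ and $K\geqslant2\max(K_0,K_1)$, in this order. The construction starts or restarts a tracking at most $6K$ times. Put $\eta=\min(\lambda/10,1/(6K))$, and say that an \emph{accident} occurs when one of these trackings has lost more than $\eta L$. Every tracking is abandoned if its length falls below $\lambda L/2$ or it comes within $L$ of a side of the box. By Proposition~\ref{prop:loss}, the probability of an accident tends to $0$.

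\emph{Starting.} In each of the first $K_1$ rounds, until we succeed, we create an island near $0$ by Proposition~\ref{prop:island} and track it for $T$ steps. By (BM), with probability at least $c(K_0)$ both its martingales stay in $(-\lambda L/10,3K_0L)$ and finish above $2K_0L$. Barring an accident, $[-K_0L,K_0L]$ is then forced. For $K_1$ large, one of these rounds succeeds or has an accident with probability at least $1-\delta/4$.

From the moment of success we track $[-K_0L,K_0L]$, call it the \emph{main interval}, and count rounds afresh. We \emph{stop} if its length falls below $L$ or it leaves $[-4KL,4KL]$.

\emph{Extending.} In alternate rounds we try to extend the right end and the left end. Suppose that the right end is at $z_0$ at the start of one of its rounds. Apply Proposition~\ref{prop:island} at $z_0+3\Lambda L$. With conditional probability at least $1/2$, an island appears within $\Lambda T$ steps and the martingale of the right end has moved by at most $\Lambda L/2$. Barring an accident or a stop, the gap between the right end and the island is then between $\Lambda L$ and $5\Lambda L$.

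Now track the island as well, for at most $T$ steps and until the gap is at most $10r$. By (BM), with probability at least $c$ the martingale of the main right end rises by more than $6\Lambda L$, while both martingales of the island stay within $\lambda L/10$ of $0$. By \eqref{eq:decomp}, barring an accident or a stop, the gap must then drop to at most $10r$ at a time when the island has length at least $\lambda L/2$.

At that time, let $z$ be the main right end, with colour $\chi$, and let $z'<z''$ be the ends of the island. The three blocks
\[
[z-W,z-r],\qquad[z'+r,z'+W],\qquad[z''-W,z''-r]
\]
are forced and monochromatic. By Lemma~\ref{lem:steer}, with probability at least $c$ the only faults within distance $W$ of $z$, $z'$ and $z''$ in the next $B$ steps are faults of colour $\chi$ at $z-r+1,\dots,z'+r-1$, in this order.

By Lemma~\ref{lem:solid}(i), the three blocks then remain forced, and the first grows until it touches the second. The sites between the second and third blocks remain forced, because their windows do. For the same reason, so do the sites between the main left end and the first block. Thus everything from the main left end to $z''-r$ is forced, while the tracked right end has advanced by at most $C$. We move the right end outwards by $\lfloor\lambda L/4\rfloor$, restart the tracking there, and call the round a \emph{success}.

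Call a round \emph{good} if it is a success, or if an accident or a stop has occurred by its end. We have shown that each round is good with conditional probability at least some $c_1\in(0,1)$ that depends only on $r$.

\emph{Growing.} Put $\gamma=c_1\lambda/60$, and let $t$ be the time since the main interval was created. Let $S_t$ be the concatenated martingale of its right end, frozen at a stop, and let $J_t$ be the number of completed good rounds devoted to that end. Apply Azuma's inequality to $J$, and Doob's inequality on dyadic ranges of $t/T_1$ to $S$. They give a constant $K'$, depending only on $r$ and $\delta$, such that with probability at least $1-\delta/4$,
\[
J_t\geqslant\frac{c_1t}{4T_1}-K'\qquad\text{and}\qquad|S_t|\leqslant\Big(K'+\frac{\gamma t}{T_1}\Big)L\qquad\text{for all }t.
\]
Choose $K_0\geqslant2K'+3$. Suppose that these bounds hold and that there is no accident. Each success gains at least $\lambda L/5$, and the total loss is at most $L$. So up to any stop, the right end lies between
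\[
2L+2\gamma Lt/T_1\qquad\text{and}\qquad2K_0L+Lt/T_1\leqslant3KL.
\]
The mirror statement holds for the left end, and together they show that no stop occurs. In rows $H$ to $2H$ of the box we have $t\geqslant KT_1/2$, so $[-\ell,\ell]$ is forced there. The total probability of the excluded events is at most $3\delta/4+o(1)$.
\end{proof}

\subsection{The last step and the conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Tile space-time by the cells $[(2i-1)\ell,(2i+1)\ell)\times[jH,(j+1)H)$. Call a cell with $j\geqslant1$ \emph{bad} if one of its points is not forced in the corresponding translate of the box of Proposition~\ref{prop:block}. That proposition is uniform in $p$ and $q$, so each cell is bad with probability at most $\delta$.

The ratio of the width of a box to that of a cell is at most $7/\gamma$. Hence there is an integer $d$, independent of $\delta$, such that any $m$ cells include at least $m/d$ cells whose boxes are disjoint. Take $\delta=16^{-d}$. This fixes $K$ and $\eps_r$, and any $m$ given cells are all bad with probability at most $16^{-m}$.

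Suppose that two trajectories differ at $(x,t)$. Then they differ somewhere in the window of $x$ at time $t-1$. Continuing in this way, we obtain a path of disagreements down to time $0$ whose steps have length at most $r$. Every cell with $j\geqslant1$ that this path visits is bad.

So, with $m=\lfloor t/H\rfloor$, there is a self-avoiding chain of $m$ bad cells that starts at the cell of $(x,t)$ and in which consecutive cells share a side or a corner. There are at most $8^m$ such chains. The probability that one of them is bad throughout is at most $2^{-m}\leqslant2\cdot2^{-t/H}$. Since $H\leqslant C\eps^{-(r+1)}$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{al} M. Aizenman and J. L. Lebowitz. Metastability effects in bootstrap percolation. \emph{J. Phys. A} 21 (1988), 3801--3813.
\bibitem{bkpr} D. Bhasin, S. Karmakar, M. Podder and S. Roy. On a class of probabilistic cellular automata with size-3 neighbourhood and their applications in percolation games. arXiv:2208.11670 (2022).
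\bibitem{bmm} A. Bu\v{s}i\'c, J. Mairesse and I. Marcovici. Probabilistic cellular automata, invariant measures, and perfect sampling. \emph{Adv. in Appl. Probab.} 45 (2013), 960--980.
\bibitem{casse} J. Casse. Ergodicity of some probabilistic cellular automata with binary alphabet via random walks. \emph{Electron. J. Probab.} 28 (2023).
\bibitem{cmp} J. Casse, I. Marcovici and M. Poutrel. Ergodicity of the hard-core PCA with a random walk method. Preprint (2025).
\bibitem{durrett} R. Durrett. Ten lectures on particle systems. In \emph{Lectures on Probability Theory (Saint-Flour, 1993)}, Lecture Notes in Math. 1608, Springer, 1995.
\bibitem{ek} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem{finr} L. R. G. Fontes, M. Isopi, C. M. Newman and K. Ravishankar. Coarsening, nucleation, and the marked Brownian web. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006), 37--60.
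\bibitem{freedman} D. A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3 (1975), 100--118.
\bibitem{gacs} P. G\'acs. Reliable cellular automata with self-organization. \emph{J. Stat. Phys.} 103 (2001), 45--267.
\bibitem{gacstoom} P. G\'acs. Probabilistic cellular automata with Andrei Toom. \emph{Braz. J. Probab. Stat.} 38 (2024). arXiv:2306.13226.
\bibitem{gh} Y. Ginosar and R. Holzman. The majority action on infinite graphs: strings and puppets. \emph{Discrete Math.} 215 (2000), 59--71.
\bibitem{gm} M. G{\l}uchowski and G. Menz. Ergodicity without monotonicity: patch-positive spin systems. arXiv:2611.17861 (2026).
\bibitem{gray82} L. Gray. The positive rates problem for attractive nearest neighbor spin systems on $\Z$. \emph{Z. Wahrsch. Verw. Gebiete} 61 (1982), 389--404.
\bibitem{gray87} L. Gray. The behavior of processes with statistical mechanical properties. In \emph{Percolation Theory and Ergodic Theory of Infinite Particle Systems}, IMA Vol. Math. Appl. 8, Springer, 1987, 131--167.
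\bibitem{hmm} A. E. Holroyd, I. Marcovici and J. B. Martin. Percolation games, probabilistic cellular automata, and the hard-core model. \emph{Probab. Theory Related Fields} 174 (2019), 1187--1217.
\bibitem{mst} I. Marcovici, M. Sablik and S. Taati. Ergodicity of some classes of cellular automata subject to noise. \emph{Electron. J. Probab.} 24 (2019), no. 41.
\end{thebibliography}

\end{document}
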